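\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{A Short Proof of the Tight Bound on Online Vertex Cover\\ under Edge Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Tang and Zhang showed that $2$ is the optimal competitive ratio for online
vertex cover under edge arrivals, even for fractional or randomized algorithms
on bipartite graphs. Their proof rests on the optimal blueprints of Assadi,
Jiang, and Xiang. We give a short, self-contained proof from one explicit
family of graphs. On these graphs the offline optimum pays for the positive
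part of the endpoint of a simple random walk, while every online algorithm
pays for the maximum of the walk. The factor $2$ then follows from the
reflection principle.
\end{abstract}

\section{Introduction}

In online vertex cover under edge arrivals, the edges of a graph on a known
vertex set are presented one by one. An algorithm has to cover each edge when
it appears, and it may never give up a vertex it has chosen. Choosing both
ends of every edge that arrives uncovered costs at most twice the
optimum~\citep{DP05}. Why can no algorithm do better, even with fractional
weights or random choices?

For online matching under edge arrivals, \citet{GKMSW19} proved the optimality
of the factor $2$ with a small explicit instance. For vertex cover, the
corresponding theorem is due to \citet{TZ26}, and its proof is much less
direct. It is a reduction from the \emph{blueprints} of \citet{AJX26a}, and it
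needs the existence of blueprints of value tending to $2/3$, which is the main
technical theorem of \citet{AJX26b}. Lower bounds for vertex arrivals, such as
those of \citet{WW15} and \citet{Lu26}, cannot replace this argument, because
that model admits a fractional algorithm with ratio about
$1.901$~\citep{WW15}.

\paragraph{Our result.}
We prove the theorem of Tang and Zhang in full and from first principles. The
hard input is given by a single formula, and its analysis takes three short
lemmas. The bound is also explicit: $T$ matchings, revealed one after another,
force a ratio of at least $2-\sqrt{3/T}$.

\paragraph{Construction and proof idea.}
Each vertex stands for a $\pm1$ walk of length $T$ that starts below zero. An
edge of phase $t$ joins two walks that are mirror images in the horizontal
axis from time $t$ on. One of the two ends above zero, so the walks that end
above zero form a cover. The algorithm cannot see future steps, and on average
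it has to pay one unit for every walk that ever rises above zero. These walks
are almost twice as numerous.

\paragraph{Relation to the blueprint proof.}
Several ideas come from earlier work. Labeling vertices by random walks,
letting adjacent walks continue in opposite directions, and pairing walks at
their maxima are ideas of \citet{AJX26b}. Hiding the labels by a random shift
and averaging over its unrevealed coordinates, as in
Lemma~\ref{lem:pair}, is the method of \citet{TZ26}. Our phases, which match
index $i$ to index $j$ when $i+j$ has a prescribed value, resemble the rounds
of \citet{GKMSW19}.

The new step is to use walks without barriers and to pair each walk with
\emph{a vertical translate of itself}. The walks of \citet{AJX26b} are absorbed
at two barriers, so walks of different shapes have to be paired. This requires
a starting distribution, obtained from a linear program, that balances the
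heights of the maxima. It also requires random delays that approximately
balance the times of the maxima, and a tail bound to truncate the walks. The
reduction of \citet{TZ26} then adds a final stage of pendant edges. Two
translates of one walk peak at the same moment and can be paired exactly, so
we need none of these steps, and no blueprints.

\paragraph{Positive results in restricted settings.}
Fractional algorithms do beat $2$ when the degree is bounded~\citep{BST19},
when a bipartite graph arrives in a bounded number of batches~\citep{LS20},
and on forests~\citep{B26,BGPZ26}. Our instance has maximum degree at most
$T$ and arrives in $T$ batches, so it also limits the possible gain in the
first two settings to $\sqrt{3/T}$.

\section{Preliminaries}

An input $\sigma$ is a finite sequence of edges on a vertex set $V$ that the
algorithm is given beforehand. We write $\OPT(\sigma)$ for the size of a
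minimum vertex cover of these edges. The fractional optimum is no larger, so
our lower bound holds against that benchmark too.

\paragraph{Fractional relaxation.}
A fractional algorithm keeps weights $x_v\in[0,1]$ for $v\in V$. Weights never
decrease, and after each arrival $x_u+x_v\ge1$ must hold for all edges $(u,v)$
presented so far. The cost $\ALG(\sigma)$ is the final value of $\sum_v x_v$.
Integral algorithms are those that use only the weights $0$ and $1$.

Given a randomized algorithm, replace each weight by its expectation on the
current input prefix. The constraints above are linear, so the result is a
deterministic fractional algorithm whose cost on every fixed input is the
expected cost of the original. Against an oblivious adversary it therefore
suffices to treat deterministic fractional algorithms.

\section{A Tight Lower Bound}

\begin{theorem}\label{thm:main}
Let $\ALG$ be a deterministic fractional algorithm for online vertex cover
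under edge arrivals, and let $T\ge1$ be an integer. There is an input
$\sigma$, forming a bipartite graph with $4T2^T$ vertices and maximum degree
at most $T$, such that
$$
\frac{\ALG(\sigma)}{\OPT(\sigma)}\ge 2-\sqrt{3/T}.
$$
In particular, for every $\varepsilon>0$, some finite bipartite input forces a
ratio of at least $2-\varepsilon$.
\end{theorem}

\subsection{Proof Overview}

Let $Q=\{-1,+1\}^T$. We view $w\in Q$ as a walk, and define its position at
time $t$, its maximum, and its reflection after time $t$ by
$$
S_t(w)=\sum_{r=1}^{t}w_r,\qquad
M(w)=\max_{0\le t\le T}S_t(w),\qquad
\rho_t(w)=(w_1,\dots,w_t,-w_{t+1},\dots,-w_T).
$$
Here $S_0(w)=0$. Let $\mu=2^{-T}\sum_{w\in Q}|S_T(w)|$ be the mean distance of
the endpoint from zero.

We will construct an input $\sigma_z$ for each $z\in Q$ so that two properties
hold.
\begin{enumerate}
\item For every $z$, we have $\OPT(\sigma_z)\le\sum_{w\in Q}|S_T(w)|=2^T\mu$.
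\item For uniformly random $Z\in Q$, we have
$\Ex[\ALG(\sigma_Z)]\ge 2\sum_{w\in Q}M(w)$.
\end{enumerate}
The two sums are compared by the following classical facts (for the reflection
principle, see \citealp[Chapter~III]{F68}).

\begin{lemma}\label{lem:walk}
We have $\sum_{w\in Q}M(w)\ge 2^T(\mu-\frac12)$ and $\mu\ge\sqrt{T/3}$.
\end{lemma}

\begin{proof}
Choose $w\in Q$ uniformly and write $S=S_T(w)$ and $M=M(w)$. Fix an integer
$k\ge1$. Reflecting a walk after its first visit to $k$ is an involution on
the walks with $M\ge k$. It exchanges those that end below $k$ with those that
end above $k$. Every walk with $S\ge k$ has $M\ge k$, so
$$
\Pr[M\ge k]=\Pr[S\ge k]+\Pr[S>k]=\Pr[|S|\ge k]-\Pr[S=k].
$$
Summing over $k\ge1$ gives $\Ex[M]=\mu-\Pr[S\ge1]\ge\mu-\frac12$.

Next, $\Ex[S^2]=T$ and $\Ex[S^4]=3T^2-2T$. H\"older's inequality gives
$\Ex[S^2]^3\le\Ex[|S|]^2\,\Ex[S^4]$, and hence $T^3\le 3T^2\mu^2$.
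\end{proof}

\subsection{The Reflection Construction}

Write $az$ for the coordinatewise product of $a,z\in Q$, and note that
$\rho_t(az)=\rho_t(a)z=a\rho_t(z)$. The two sides of the graph are
$$
\{L(a,i):a\in Q,\ i\in[2T]\}
\qquad\text{and}\qquad
\{R(a,i):a\in Q,\ i\in[2T]\},
$$
where $[2T]=\{1,\dots,2T\}$. For $z\in Q$, the input $\sigma_z$ has phases
$t=1,\dots,T$. Phase $t$ presents, in lexicographic order of $(a,i)$, the edges
\begin{equation}\label{eq:phase}
B^{(t)}(z)=\Bigl\{\bigl(L(a,i),\,R(\rho_t(a),j)\bigr)\;:\;
a\in Q,\ \ i,j\in[2T],\ \ i+j=2S_t(az)+1\Bigr\}.
\end{equation}
This completes the construction. In the picture from the introduction, the
vertices $L(a,i)$ and $R(a,i)$ stand for the walk $az$ started at height
$\frac12-i$.

Either endpoint of an edge in $B^{(t)}(z)$ determines the other, so each phase
is a matching. No edge is repeated, since $\rho_1(a),\dots,\rho_T(a)$ are
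distinct. Most importantly, the input up to the end of phase $t$ depends only
on $z_1,\dots,z_t$.

\paragraph{A toy example.}
Let $T=2$ and $z'=(z_1,-z_2)$. Phase~1 is a perfect matching between the four
vertices with label $z$ and index at most $2$, and the four vertices with
label $z'$ and index at most $2$. Phase~2 attaches a new leaf to each vertex of
the first group, so $\OPT=4$. During phase~1 the algorithm does not know $z_2$
and cannot tell which group is which. It therefore puts expected weight at
least $2$ on the second group. The four edges of phase~2 avoid that group and
require weight $4$ on their own endpoints. The ratio is at least $6/4$.

\subsection{Analysis}

We begin with the offline cover.

\begin{lemma}\label{lem:cover}
For every $z\in Q$, we have $\OPT(\sigma_z)\le 2^T\mu$.
\end{lemma}

\begin{proof}
Select $L(a,i)$ and $R(a,i)$ whenever $i\le S_T(az)$. As $a$ ranges over $Q$,
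so does $az$. By the symmetry $w\mapsto-w$, the number of selected vertices is
$2\sum_{w}\max\{S_T(w),0\}=\sum_w|S_T(w)|=2^T\mu$.

Consider an edge $(L(a,i),R(\rho_t(a),j))$ of phase $t$. If neither endpoint
were selected, then
$$
i+j\;\ge\; S_T(az)+S_T(\rho_t(az))+2\;=\;2S_t(az)+2,
$$
because the steps after time $t$ cancel. This contradicts \eqref{eq:phase}.
\end{proof}

We turn to the algorithm. Let $x^{(t)}_z(v)$ be the weight of $v$ at the end of
phase $t$ on input $\sigma_z$, and let $x_z=x_z^{(T)}$ be the final weights.
The next lemma shows that the algorithm pays one unit for two translates of a
walk whose peaks are at opposite heights. The two vertices need not be
adjacent.

\begin{lemma}\label{lem:pair}
Let $w\in Q$ and $i,j\in[2T]$ satisfy $i+j=2M(w)+1$. For uniformly random
$Z\in Q$,
$$
\Ex\bigl[x_Z(L(wZ,i))+x_Z(R(wZ,j))\bigr]\ge1.
$$
\end{lemma}

\begin{proof}
Fix a time $t$ with $S_t(w)=M(w)$. Since $i+j\ge2$, we have $M(w)\ge1$ and so
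$t\ge1$. Let $Z'=\rho_t(Z)$. Taking $a=wZ$ in \eqref{eq:phase}, so that $aZ=w$
and $\rho_t(a)=wZ'$, shows that $(L(wZ,i),R(wZ',j))$ is an edge of
$B^{(t)}(Z)$. Hence
$$
x^{(t)}_Z(L(wZ,i))+x^{(t)}_Z(R(wZ',j))\ge1.
$$
The inputs $\sigma_Z$ and $\sigma_{Z'}$ agree through phase $t$, so
$x^{(t)}_Z=x^{(t)}_{Z'}$. As weights never decrease, it follows that
$$
x_Z(L(wZ,i))+x_{Z'}(R(wZ',j))\ge1.
$$
Now take expectations. Since $Z'$ is also uniform on $Q$, the second term has
the same expectation as $x_Z(R(wZ,j))$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every value of $Z$, the map $w\mapsto wZ$ is a bijection of $Q$. Also
$2M(w)\le2T$. Thus the sum below involves only vertices of the graph, each at
most once, and Lemmas~\ref{lem:pair} and~\ref{lem:walk} give
\begin{align*}
\Ex[\ALG(\sigma_Z)]
&\ge\sum_{w\in Q}\sum_{i=1}^{2M(w)}
\Ex\bigl[x_Z(L(wZ,i))+x_Z(R(wZ,\,2M(w)+1-i))\bigr]\\
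&\ge 2\sum_{w\in Q}M(w)\;\ge\;2^T(2\mu-1).
\end{align*}
Fix $z$ with $\ALG(\sigma_z)\ge2^T(2\mu-1)$. Phase~1 is nonempty, so
$\OPT(\sigma_z)>0$. By Lemmas~\ref{lem:cover} and~\ref{lem:walk},
$$
\frac{\ALG(\sigma_z)}{\OPT(\sigma_z)}\ge 2-\frac1\mu\ge 2-\sqrt{3/T}.
$$
The graph is a union of $T$ matchings between two sides of $2T2^T$ vertices
each, so it is bipartite with maximum degree at most $T$. For the last
assertion, take $T\ge3/\varepsilon^2$.
\end{proof}

The proof uses the covering constraints only at the ends of phases. The bound
therefore holds even if the algorithm knows the bipartition and receives each
phase as one batch.

\section*{Declaration on the Use of AI Tools}

The proof and the text were produced by Claude, an AI model developed by
Anthropic.

\begin{thebibliography}{99}

\bibitem[Assadi et~al.(2026a)]{AJX26a}
Sepehr Assadi, Max Jiang, and Mars Xiang.
Semi-streaming matching in a single pass I: A new framework for lower bounds
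via blueprints. arXiv:2607.14644, 2026.

\bibitem[Assadi et~al.(2026b)]{AJX26b}
Sepehr Assadi, Max Jiang, and Mars Xiang.
Semi-streaming matching in a single pass II: Greedy is optimal.
arXiv:2607.14656, 2026.

\bibitem[Bienkowski(2026)]{B26}
Marcin Bienkowski.
A 1.764-competitive algorithm for online fractional vertex cover on forests.
arXiv:2611.12237, 2026.

\bibitem[Bosek et~al.(2026)]{BGPZ26}
Bart{\l}omiej Bosek, Grzegorz Gutowski, Pawe{\l} Putra, and Anna Zych-Pawlewicz.
Tight competitive bounds for online matching on forests.
arXiv:2611.12210, 2026.

\bibitem[Buchbinder et~al.(2019)]{BST19}
Niv Buchbinder, Danny Segev, and Yevgeny Tkach.
Online algorithms for maximum cardinality matching with edge arrivals.
\emph{Algorithmica}, 81(5):1781--1799, 2019.

\bibitem[Demange and Paschos(2005)]{DP05}
Marc Demange and Vangelis Th. Paschos.
On-line vertex-covering.
\emph{Theoretical Computer Science}, 332(1--3):83--108, 2005.

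\bibitem[Feller(1968)]{F68}
William Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~I.
Wiley, third edition, 1968.

\bibitem[Gamlath et~al.(2019)]{GKMSW19}
Buddhima Gamlath, Michael Kapralov, Andreas Maggiori, Ola Svensson, and David
Wajc. Online matching with general arrivals.
In \emph{FOCS}, pages 26--37, 2019.

\bibitem[Lee and Singla(2020)]{LS20}
Euiwoong Lee and Sahil Singla.
Maximum matching in the online batch-arrival model.
\emph{ACM Transactions on Algorithms}, 16(4), 2020.

\bibitem[Lu(2026)]{Lu26}
Tianhang Lu.
Tight lower bounds for online vertex cover under vertex arrivals.
arXiv:2608.09210, 2026.

\bibitem[Tang and Zhang(2026)]{TZ26}
Zhihao Gavin Tang and Yuhao Zhang.
A tight bound on online vertex cover under edge arrivals.
arXiv:2608.04994, 2026.

\bibitem[Wang and Wong(2015)]{WW15}
Yajun Wang and Sam Chiu-wai Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy
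algorithm. In \emph{ICALP}, pages 1070--1081, 2015.

\end{thebibliography}

\end{document}
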